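\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\one}{1\hskip-3.5pt1}
\newcommand{\csm}{{c_{\text{\rm SM}}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\title[Chern classes of free arrangements by a dimension count]
{Chern classes of free hypersurface arrangements, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi proved that the Chern-Schwartz-MacPherson class of the complement of a free
hypersurface arrangement is the Chern class of its bundle of logarithmic derivations.
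We give a short proof, which comes down to the fact that a set of dimension less
than $n$ supports no nonzero $n$-cycle.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

Let $V$ be a nonsingular variety of dimension $n$ over an algebraically closed field~$k$
of characteristic~$0$. A reduced divisor $D\subseteq V$ is a {\em hypersurface
arrangement\/} if its components are nonsingular and, at each of its points, it is
defined in suitable formal coordinates by a product of linear forms. (Over the complex
numbers, analytic coordinates are a special case.) The arrangement is {\em free\/} if
these products define free hyperplane arrangements. The sheaf $\Der_V(D)$ of derivations
preserving the ideal of~$D$ is then locally free of rank $n$.

The purpose of this note is to give a simpler proof of the following result,
Theorem~1.1 in~\cite{free}.

\begin{theorem}[Aluffi]\label{main}
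For every free hypersurface arrangement $D$ in a nonsingular variety $V$,
\[
c(\Der_V(D))\cap [V] = \csm(\one_{V\smallsetminus D})\quad.
\]
\end{theorem}

The right-hand side is the {\em Chern-Schwartz-MacPherson\/} class of the complement.
The equality holds in the Chow group $A_*V$ with integer coefficients, and $V$ need not
be complete or quasi-projective.

The case of simple normal crossings goes back to \cite{logpoles} and \cite{GP}, and the
case of free arrangements in $\Pbb^n$ was deduced in \cite{hyparr} from a formula of
Musta\c{t}\u{a} and Schenck (\cite{MS}). We know of three proofs of the full statement.
Aluffi resolves $D$ one blow-up at a time, proves that freeness persists, and compares
consecutive bundles by means of MacPherson's graph construction. Liao (\cite{liao})
proves the formula for free divisors whose Jacobian ideal is of linear type. His proof
rests on the computation of the characteristic cycle of a hypersurface
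(\cite{shadows}), and it applies to arrangements through a theorem of Calder\'on-Moreno
and Narv\'aez-Macarro (\cite{CN}). Liao and Zhang (\cite{LZ}) obtain the formula for
holonomic, strongly Euler homogeneous free divisors from Ginzburg's theorem on
characteristic cycles (\cite{ginzburg}).

The proof given here uses neither the graph construction nor characteristic cycles. Its
only inputs are the defining properties of $\csm$ and basic facts on Chern classes.
Logarithmic derivations lift to a resolution of $D$, and this gives a map of vector
bundles on the resolution. Over a general point of a codimension-$r$ intersection of
components of $D$, all the kernels of this map lie in one vector space of dimension at
most $r-1$. So the kernels over $D$ sweep out a set of dimension at most
$(n-r)+(r-1)=n-1$. On the other hand, the discrepancies between the Chern classes of
the two bundles, in all degrees, are recorded by a single $n$-cycle supported on the
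projective completion of this set. Hence they vanish.

Several ingredients are borrowed. The reduction to normal crossings is from
\cite{free}, as are the lifting map (constructed there in another way, for a single
blow-up) and the use of the Euler derivation to gain one dimension. Encoding a total
Chern class in the zeros of a section on a projective bundle is a standard device, which
Liao applies in \cite{liao} to the cotangent bundle. The rank of the map $\alpha_p$ of
\S\ref{kernels} is a known test for strong Euler homogeneity, cf.~\cite{dVR}
and~\cite{LZ}. Our contribution is the comparison in \S\ref{proof}, which treats the
whole resolution at once and leaves no correction terms to evaluate.

In \S\ref{setup} we prove the standard facts that we need, and reduce the theorem to a
push-forward formula. That formula is established in \S\ref{proof}. An example and some
comments are collected in \S\ref{remandex}, which plays no part in the proof.


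\section{Set-up}\label{setup}

\subsection{}\label{csmsum}
Points are closed points, and we identify vector bundles with their sheaves of sections.
Recall that $\csm$ is a homomorphism from the group of constructible functions on a
variety to its Chow group, that it commutes with proper push-forward, and that
$\csm(\one_Y)=c(TY)\cap[Y]$ for nonsingular $Y$ (\cite{macpherson};
\cite{fulton}, Example~19.1.7; and \cite{kennedy} for arbitrary $k$). The push-forward of
the characteristic function of a set is given by the Euler characteristics of its fibers.

\subsection{}\label{logder}
Let $\Delta$ be a reduced divisor in a nonsingular variety $Y$. A derivation $\theta$ of
$\cO_Y$ is {\em logarithmic,\/} that is, a section of $\Der_Y(\Delta)$, if $\theta(f)/f$ is
regular for a local equation~$f$ of~$\Delta$. Here $f$ may be replaced by any function
$g$ with the same zero set. Indeed, write locally $g=u\prod f_i^{m_i}$, with $u$ a unit,
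$m_i>0$, and $f_i$ the equations of the components. Then
\[
\frac{\theta(g)}g=\frac{\theta(u)}u+\sum_i m_i\frac{\theta(f_i)}{f_i}\quad,
\]
and by unique factorization this is regular if and only if $\theta$ preserves each
ideal $(f_i)$.

The sheaf $\Der_Y(\Delta)$ is locally the kernel of the linear map
$\theta\mapsto\theta(f) \bmod f$, so its formation commutes with completion. Thus its
fibers may be computed, and its local freeness checked, in formal coordinates.

\begin{lemma}[\cite{logpoles}, \cite{GP}]\label{snc}
If $\Delta$ has simple normal crossings, then
$c(\Der_Y(\Delta))\cap[Y]=\csm(\one_{Y\smallsetminus\Delta})$.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the components, and put $\Delta_I=\bigcap_{i\in I}\Delta_i$, with
$\Delta_\emptyset=Y$. The sheaf $\Der_Y(\Delta)$ is the kernel of the surjection
$TY\to\bigoplus_i\cO_{\Delta_i}(\Delta_i)$, and $c(\cO_{\Delta_i}(\Delta_i))=1+\Delta_i$.
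By the Whitney formula and adjunction,
\[
c(\Der_Y(\Delta))\cap[Y]=c(TY)\prod_i\Big(1-\frac{\Delta_i}{1+\Delta_i}\Big)\cap[Y]
=\sum_I(-1)^{|I|}c(T\Delta_I)\cap[\Delta_I]\quad.
\]
This is the $\csm$ class of $\sum_I(-1)^{|I|}\one_{\Delta_I}=\one_{Y\smallsetminus\Delta}$.
\end{proof}

\subsection{}
Now let $D$ be a hypersurface arrangement in $V$, and let $U=V\smallsetminus D$. The
components of $D$ are nonsingular, so in the formal coordinates of \S\ref{intro} each
component through the given point is defined by one linear form. We use the usual
resolution of an arrangement (cf.~\cite{DCP}), together with the classical fact that a
derivation preserving an ideal lifts to its blow-up. Derivations on $V$ and on its
blow-ups are all viewed as derivations of the function field $k(V)$.

\begin{lemma}\label{resolution}
There is a proper birational morphism $\rho:\Til V\to V$, which is an isomorphism over
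$U$, such that
\begin{itemize}
\item $\Til V$ is nonsingular, and $\Til D=\rho^{-1}(D)_{\rm red}$ has simple normal
crossings;
\item every section of $\Der_V(D)$ over an open set $W$ is a section of
$\Der_{\Til V}(\Til D)$ over $\rho^{-1}(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a nonsingular variety $Y$ with a reduced divisor $\Delta$ whose components are
labeled `old' or `new'. Say that $(Y,\Delta)$ has {\em level\/} $r$ if at each point there
are formal coordinates in which the old components through the point are defined by
linear forms in $x_1,\dots,x_r$, and the new ones by distinct variables among
$x_{r+1},\dots,x_n$. The pair $(V,D)$, with all components old, has level $n$, and a pair
of level $1$ has simple normal crossings. So it suffices to pass from level $r\ge2$ to
level $r-1$ by a blow-up, centered in $\Delta$, to which logarithmic derivations lift.

Scheme-theoretic intersections of old components are formally linear, hence nonsingular.
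Let $C$ be the union of all their connected components of codimension~$r$. Any such
connected component has formal ideal $(x_1,\dots,x_r)$ at each of its points, so two
that meet must coincide, and $C$ is nonsingular. Blow up $C$, keep the labels on proper
transforms, and label the exceptional components new.

At a point off $C$ the old linear forms span a space of dimension $<r$, so a linear
change of $x_1,\dots,x_r$ gives the condition for level $r-1$. At a point of the blow-up
over $C$, after a linear change of $x_1,\dots,x_r$, we have coordinates
$x_1/x_r,\dots,x_{r-1}/x_r,x_r,\dots,x_n$. The exceptional divisor is $x_r=0$, and the
other new components keep their equations. The old component $\sum_{i\le r}a_ix_i=0$
becomes $a_r+\sum_{i<r}a_i(x_i/x_r)=0$, and it contains the point only if $a_r=0$. Thus
the blow-up has level $r-1$.

Finally, let $\theta$ be a logarithmic derivation on an open set $\Spec A\subseteq Y$. It
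preserves the ideals of the components of $\Delta$. Therefore it preserves the ideal $I$
of $C$, which near each point of $C$ is a sum of such ideals. For $a,g\in I$, $g\ne 0$,
\[
\theta\Big(\frac ag\Big)=\frac{\theta(a)}g-\frac ag\cdot\frac{\theta(g)}g\in A[I/g]\quad,
\]
so $\theta$ is regular on every chart of the blow-up. If $f$ is a local equation of
$\Delta$, then $\theta(f)/f$ is still regular there; by \S\ref{logder}, $\theta$ is
logarithmic along the preimage of $\Delta$.
\end{proof}

\subsection{}
From now on $D$ is free. We then have two vector bundles of rank $n$,
\[
E=\Der_V(D)\quad,\quad \Til E=\Der_{\Til V}(\Til D)\quad,
\]
and Lemma~\ref{resolution} provides a homomorphism $\sigma:\rho^*E\to\Til E$ which is an
isomorphism over~$U$. Since $\rho_*\one_{\Til V\smallsetminus\Til D}=\one_U$,
Lemma~\ref{snc} gives $\csm(\one_U)=\rho_*(c(\Til E)\cap[\Til V])$. Theorem~\ref{main} is
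therefore a consequence of the next statement.

\begin{claim}\label{mainclaim}
$\rho_*(c(\Til E)\cap[\Til V])=c(E)\cap[V]$.
\end{claim}


\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{}\label{count}
A {\em flat\/} is a connected component $Z$ of an intersection of one or more components
of $D$; flats are nonsingular. Let $Z^\circ$ be obtained from $Z$ by removing the
components of $D$ that do not contain $Z$. The finitely many sets $Z^\circ$ cover $D$.
For $q\in\Til V$ and $p=\rho(q)$, we write $\sigma_q:E_p\to\Til E_q$ for the map induced
by $\sigma$ on the fibers of the bundles.

\begin{lemma}\label{keylemma}
Let $Z$ be a flat of codimension $r$, and let $p\in Z^\circ$. There is a subspace
$K_p\subseteq E_p$ of dimension at most $r-1$ which contains $\ker\sigma_q$ for every
$q\in\rho^{-1}(p)$.
\end{lemma}

The lemma is proved in \S\ref{kernels}. We first deduce the claim from it.

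\begin{proof}[Proof of Claim~\ref{mainclaim}]
Let $\tau:P=\Pbb(E\oplus\cO_V)\to V$ be the projective bundle of lines, and let
$\Til P=P\times_V\Til V$, with projection $\pi:\Til P\to P$. We omit pull-backs of bundles
from the notation. The composition $\cO(-1)\to E\oplus\cO\to E$ is a section $s$
of~$E(1)$ on~$P$, whose zero scheme is $\Pbb(0\oplus\cO_V)\cong V$. Composing further
with $\sigma$ gives a section $\tilde s$ of $\Til E(1)$ on $\Til P$, whose zero set
over $q\in\Til V$ is $\Pbb(\ker\sigma_q\oplus k)$.

Let $B\subseteq P$ be the image of the set of zeros of $\tilde s$ lying over $D$. It is
closed, as $\pi$ is proper. By Lemma~\ref{keylemma}, its fiber over $p\in Z^\circ$ is
contained in $\Pbb(K_p\oplus k)$, so the part of $B$ over $Z^\circ$ has dimension at most
$(n-r)+(r-1)$. Thus $\dim B<n$, and the exact sequence
$A_nB\to A_nP\to A_n(P\smallsetminus B)$ (\cite{fulton}, Proposition~1.8) shows that a
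class in $A_nP$ is determined by its restriction to $P\smallsetminus B$.

Over $P\smallsetminus B$, all zeros of $\tilde s$ lie over $U$. The same holds for $s$,
since every zero of $s$ is the image of a zero of $\tilde s$. Over $U$ both $\pi$ and
$\sigma$ are isomorphisms, so over $P\smallsetminus B$ the two zero schemes are
identified by $\pi$; each is a copy of $U$, of codimension~$n$. On a nonsingular variety,
a zero scheme of the expected codimension represents the top Chern class
(\cite{fulton}, Proposition~14.1). Hence
\[
\pi_*\big(c_n(\Til E(1))\cap[\Til P]\big)=c_n(E(1))\cap[P]
\]
holds after restriction to $P\smallsetminus B$, and therefore it holds in $A_nP$.

Let $h=c_1(\cO(1))$. Then $c_n(E(1))=\sum_i h^{n-i}c_i(E)$, and likewise for $\Til E$. By
the projection formula and the compatibility of proper push-forward with flat pull-back
(\cite{fulton}, Proposition~1.7), the last equality reads
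\[
\sum_{i=0}^n h^{n-i}\cap\tau^*\Big(\rho_*(c_i(\Til E)\cap[\Til V])-c_i(E)\cap[V]\Big)=0
\quad.
\]
Every class on the $\Pbb^n$-bundle $P$ has a unique expression
$\sum_{j=0}^n h^j\cap\tau^*\beta_j$ with $\beta_j\in A_*V$ (\cite{fulton},
Theorem~3.3(b)). So each of the differences in parentheses is zero.
\end{proof}

\subsection{}\label{kernels}
It remains to find the subspace $K_p$.

\begin{proof}[Proof of Lemma~\ref{keylemma}]
Let $f$ be an equation of $D$ at $p$, and define $K_p$ to be the kernel of the linear map
\[
\alpha_p:E_p\longrightarrow T_pV\oplus k\quad,\qquad
\theta\longmapsto\Big(\theta(p)\,,\ \frac{\theta(f)}f(p)\Big)\quad,
\]
where $\theta(p)$ is the value of $\theta$ as an ordinary vector field.

Suppose that the germ $\theta$ represents an element of $\ker\sigma_q$. This means that
$\theta=\sum a_j\eta_j$ near $q$, where the $\eta_j$ are logarithmic along $\Til D$ and
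$a_j(q)=0$. The functions $\eta_j(g)$, for $g\in\cO_{V,p}$, are regular at $q$, and so are
the functions $\eta_j(f)/f$, by \S\ref{logder}. It follows that all $\theta(g)$ and
$\theta(f)/f$ vanish at $q$. These are functions on $V$, so they vanish at $p$. Thus
$\ker\sigma_q\subseteq K_p$.

The components of $D$ through $p$ all contain $Z$, so their linear forms span a space of
dimension at most $r$. We may therefore choose formal coordinates in which
$f=u\,F(x_1,\dots,x_r)$, with $u$ a unit and $F$ homogeneous of degree $m>0$. Write
$\partial_i=\partial/\partial x_i$. The derivations $\partial_{r+1},\dots,\partial_n$ and
$x_1\partial_1+\dots+x_r\partial_r$ are logarithmic, and $\alpha_p$ sends them to the
linearly independent vectors
\[
(\partial_{r+1},*)\,,\ \dots\,,\ (\partial_n,*)\,,\ (0,m)\quad.
\]
So $\alpha_p$ has rank at least $n-r+1$, and $\dim K_p\le r-1$.
\end{proof}

This proves Claim~\ref{mainclaim}, and with it Theorem~\ref{main}.


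\section{Further remarks and examples}\label{remandex}

\subsection{An example}
Let $D$ consist of $m\ge3$ lines through the origin $p$ of the plane, with equation
$F(x,y)=0$. A basis of $E$ is given by
\[
\epsilon=x\partial_x+y\partial_y\quad,\quad \eta=F_y\partial_x-F_x\partial_y\quad.
\]
We have $\alpha_p(\epsilon)=(0,m)$ and $\alpha_p(\eta)=0$, so $K_p$ is spanned by $\eta$.
The resolution is the blow-up at $p$. In the chart with coordinates $x$ and $t=y/x$, the
bundle $\Til E$ has basis $x\partial_x$, $F(1,t)\partial_t$, and
\[
\sigma(\epsilon)=x\partial_x\quad,\quad
\sigma(\eta)=x^{m-2}\big(F_y(1,t)\,x\partial_x-m\,F(1,t)\partial_t\big)\quad.
\]
Thus $\ker\sigma_q=K_p$ along the exceptional curve, and $\sigma$ is an isomorphism
elsewhere. The set $B$ is a curve: it is the union of a copy of $D$ and of one projective
line over~$p$.

\begin{remark}
In Lemma~\ref{keylemma} it would not suffice to bound each kernel separately. If $\rho$ is
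the blow-up of a surface at a point $p$, the kernels of
$\rho^*\Omega^1_V\to\Omega^1_{\Til V}$ along the exceptional curve are also lines, but
they sweep out the whole cotangent plane at~$p$. The analogue of $B$ is then a surface,
and indeed $\rho_*(c_2(\Omega^1_{\Til V})\cap[\Til V])$ exceeds $c_2(\Omega^1_V)\cap[V]$
by $[p]$.
\qede\end{remark}

\subsection{The hypotheses}
Freeness is used only to know that $E$ is a vector bundle. We never need to know whether
the divisors on the intermediate blow-ups are free, nor anything about the exponents of
the local arrangements. The local linear structure enters through
Lemma~\ref{resolution} and through the rank of $\alpha_p$. Consequently, the same
argument proves the formula of Theorem~\ref{main} for every reduced divisor $D$ such
that
\begin{itemize}
\item $\Der_V(D)$ is locally free;
\item $D$ has a resolution with the properties listed in Lemma~\ref{resolution};
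\item $D$ is a finite union of locally closed sets $S$ such that $\alpha_p$ has rank
$>\dim S$ at all $p\in S$.
\end{itemize}
The last condition plays the part that holonomicity and strong Euler homogeneity play
in~\cite{LZ}.


\end{document}
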